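# A Short Proof That Tilted Shannon Lengths Minimize the Average Age

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter reports an iid source over a link that carries one bit per unit time, discarding the symbols that arrive while the link is busy. Mayekar, Parag, and Tyagi showed that the real-valued codeword lengths minimizing the average age at the receiver are unique, and that they are the Shannon lengths for a tilted pmf determined by an entropy maximization. We give an elementary proof of their full theorem, including its maxmin formula. The proof expands a square, takes one directional derivative at a minimizer, and applies $\ln u\le u-1$. It uses neither a minmax theorem nor Lagrange multipliers. The argument also shows that the entropy maximization has a unique solution, lowers the bound on the rounding loss from $2.5$ to $1.5$, and weakens the hypothesis of the companion theorem on queuing delay.

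## I. Introduction

A receiver that monitors a source often cares more about the freshness of its latest sample than about obtaining every sample. Freshness is measured by the *age of information* [2], the time elapsed since that sample was generated. Mayekar, Parag, and Tyagi [1] asked which prefix-free code minimizes the average age. In their model, this amounts to minimizing
$$
\mathbb E[L]+\frac{\mathbb E[L^2]}{2\,\mathbb E[L]},
$$
where $L$ is the random codeword length. Lengthening a codeword can lower this cost, so even the tightness of Kraft's inequality at the optimum requires proof.

Their main result [1, Theorem IV.1], which also appears as [3, Theorem 7.5.1], solves the problem for real-valued lengths. The cost is written as a maximum of linear costs indexed by a scalar $z$ and a pmf $Q$. The theorem states that this maximum can be exchanged with the minimum over lengths, and that any maximizing pair determines the unique optimal lengths.

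The proof in [1] has several stages. A variational formula for norms is derived from Rényi divergence, and a case analysis confines $z$ to a compact interval. Two convexity lemmas then permit two applications of Sion's minmax theorem [4]. Finally, negative weights are excluded and a saddle-point lemma gives uniqueness.

We instead start from an optimal length assignment and write down the maximizing pair. The gap between the cost and each linear cost is a sum of squares, which vanishes for exactly one pair $(z,Q)$. The weights of that pair form the gradient of the cost. A single perturbation shows that, at an optimal $\ell$, this gradient is a positive multiple of $2^{-\ell}$. Every assertion of the theorem then follows from one chain of inequalities.

The closest alternative treatment that we know is due to Bastopcu and Ulukus [5]; see also Bastopcu, Buyukates, and Ulukus [6]. They pass to a parametric problem by Dinkelbach's method [7], write its Karush–Kuhn–Tucker (KKT) conditions, prove Kraft equality by a separate contradiction argument, and solve for the lengths with the Lambert $W$ function. Their stationarity equation is equivalent to (11) below. That treatment does not address the maxmin formula or its maximizers. Here Lemma III.1 replaces the parametric problem, the multipliers, and the argument for Kraft equality, while Lemma IV.1 supplies the maxmin part.

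The theorem and the linear costs are due to [1], and our individual tools are classical. Perturbing a pmf toward a point mass is a familiar route to optimality conditions on the simplex (*cf.* [8, Section 16.2]). Using the gradient at a minimizer as a dual certificate is standard in convex analysis [9], and completing a square to handle a ratio is common in fractional programming [10]. Our contribution is to combine them into a short proof of the whole theorem.

Section II recalls the model, and Section III gives the perturbation lemma. Section IV contains the sum-of-squares identity and the statement of the theorem. Section V treats queuing delay, and the remaining proofs are in Section VI. The complete proof of the main theorem consists of inequality (2), Lemmas III.1 and IV.1, and Section VI-B.

*Notation and conventions.* The source pmf $P$ is defined on a finite alphabet $\mathcal X$. As in the proof in [1], we take $|\mathcal X|\ge2$ and $P(x)>0$ for all $x$; see Remark 2. We write $\log$ for the base-2 logarithm. The *Shannon lengths* for a pmf $P'$ are $-\log P'(x)$, and a *Shannon code* for $P'$ is a prefix-free code with lengths $\lceil-\log P'(x)\rceil$.

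The real length assignments that satisfy Kraft's inequality form the set
$$
\Lambda=\Big\{\ell\in\mathbb R^{\mathcal X}:\ \sum_x2^{-\ell(x)}\le1\Big\}.
$$
They are automatically nonnegative. Given $\ell$, we put $L=\ell(X)$ with $X\sim P$.

For $g\in\mathbb R^{\mathcal X}$, let $\sigma(g)=\sum_xg(x)$ and $\langle g,\ell\rangle=\sum_xg(x)\ell(x)$. For $g\ge0$, let
$$
h(g)=\sum_{x:\,g(x)>0}g(x)\log\frac{\sigma(g)}{g(x)}. \tag{1}
$$
We use Gibbs' inequality in the form
$$
h(g)\le\langle g,\ell\rangle\qquad\text{for all }g\ge0,\ \ell\in\Lambda. \tag{2}
$$
It holds because, by $\ln u\le u-1$,
$$
\sum_{x:\,g(x)>0}g(x)\ln\frac{\sigma(g)2^{-\ell(x)}}{g(x)}
\le\sum_{x:\,g(x)>0}\big(\sigma(g)2^{-\ell(x)}-g(x)\big)\le0 .
$$
In particular, taking $g=P$ gives $\mathbb E[L]\ge H(P)>0$ on $\Lambda$.

## II. Average age and the relaxed problem

The transmitter sees iid symbols $X_1,X_2,\ldots$ with pmf $P$ and uses a prefix-free code $e$ with lengths $\ell$. If the link is free at time $t$, it sends $e(X_t)$. The codeword arrives at time $t+\ell(X_t)$, when the link becomes free again. Symbols seen in between are discarded.

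Let $U(t)$ be the generation time of the latest symbol received by time $t$, with $U(t)=0$ before the first reception. The *average age* is
$$
\bar A(e)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\big(t-U(t)\big).
$$
It is governed by the function
$$
F(\ell)=\mathbb E[L]+\frac{\mathbb E[L^2]}{2\,\mathbb E[L]}, \tag{3}
$$
which is smooth on the open half-space $\{\ell:\mathbb E[L]>0\}$ containing $\Lambda$.

**Theorem II.1** ([1])**.** *Every prefix-free code $e$ with lengths $\ell$ satisfies $\bar A(e)=F(\ell)-\frac12$ almost surely.*

We need this formula only to interpret $F$ as an age. Its proof is recalled in Section VI-A. The lengths of every prefix-free code lie in $\Lambda$, and the *relaxed problem* is to minimize $F$ over all of $\Lambda$.

## III. A first-order condition for Shannon lengths

The following lemma gives Kraft equality, positivity of the weights, and the Shannon form of the lengths together. The cost need not be convex or monotone.

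**Lemma III.1.** *Let $\ell$ be a local minimizer over $\Lambda$ of a function $\Phi$ that is differentiable at $\ell$. If $g=\nabla\Phi(\ell)$ has at least one positive entry, then $\sigma(g)>0$ and*
$$
g(x)=\sigma(g)\,2^{-\ell(x)}\qquad\text{for all }x\in\mathcal X .
$$

*Proof.* Fix $y\in\mathcal X$. For $0\le t<1$, the lengths
$$
\ell_t(x)=-\log\big((1-t)2^{-\ell(x)}+t\,\mathbb 1\{x=y\}\big)
$$
have Kraft sum at most $(1-t)+t=1$, and $\ell_0=\ell$. Hence
$$
0\le(\ln2)\,\frac{d}{dt}\Phi(\ell_t)\Big|_{t=0^+}=\sigma(g)-g(y)2^{\ell(y)} .
$$
That is,
$$
g(y)\le\sigma(g)2^{-\ell(y)}\qquad\text{for every }y. \tag{4}
$$
Some $g(y)$ is positive, so $\sigma(g)>0$. The left sides of (4) sum to $\sigma(g)$, while the right sides sum to at most $\sigma(g)$. Thus equality holds for every $y$. ∎

## IV. Codeword lengths with minimum average age

A *pair* $(z,Q)$ consists of a number $z\ge0$ and a pmf $Q$ on $\mathcal X$. The condition $Q\ll P$ of [1] is automatic here. Following [1], define
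$$
g_{z,Q}(x)=\Big(1-\frac{z^2}2\Big)P(x)+z\sqrt{Q(x)P(x)},
$$
and let $\mathcal G$ be the set of pairs with $g_{z,Q}\ge0$.

**Lemma IV.1.** *Let $\ell\ge0$ be nonzero. Every pair satisfies $\langle g_{z,Q},\ell\rangle\le F(\ell)$. Equality holds for exactly one pair, namely*
$$
z_\ell=\frac{\sqrt{\mathbb E[L^2]}}{\mathbb E[L]},\qquad
Q_\ell(x)=\frac{P(x)\ell(x)^2}{\mathbb E[L^2]}, \tag{5}
$$
*and $g_{z_\ell,Q_\ell}=\nabla F(\ell)$.*

*Proof.* Put $m=\mathbb E[L]$. Expanding the square and using $\sum_xQ(x)=1$ verifies that
$$
F(\ell)-\langle g_{z,Q},\ell\rangle
=\frac1{2m}\sum_x\Big(zm\sqrt{Q(x)}-\ell(x)\sqrt{P(x)}\Big)^2 . \tag{6}
$$
The right side vanishes exactly when $z^2m^2Q(x)=P(x)\ell(x)^2$ for all $x$. Summing over $x$ shows that this is equivalent to (5). For that pair,
$$
g_{z_\ell,Q_\ell}(x)=P(x)\Big(1-\frac{\mathbb E[L^2]}{2m^2}+\frac{\ell(x)}m\Big),
$$
which is the partial derivative of (3) with respect to $\ell(x)$. ∎

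*Remark 1.* At $z=z_\ell$, the left side of (6) equals
$$
z_\ell\Big(\sqrt{\mathbb E[L^2]}-\sum_x\sqrt{Q(x)P(x)}\,\ell(x)\Big).
$$
Thus (6) also yields the variational formula for the 2-norm used in [1].

By Lemma IV.1, the value of the relaxed problem is the minmax cost of [1]:
$$
\Delta^*(P):=\inf_{\ell\in\Lambda}F(\ell)=\inf_{\ell\in\Lambda}\ \max_{z\ge0}\ \max_Q\ \langle g_{z,Q},\ell\rangle . \tag{7}
$$
The next statement is [1, Theorem IV.1], strengthened by the uniqueness of the maximizer.

**Theorem IV.2** (Structure of optimal lengths)**.** *We have*
$$
\Delta^*(P)=\max_{z\ge0}\ \max_Q\ \inf_{\ell\in\Lambda}\langle g_{z,Q},\ell\rangle
=\max_{(z,Q)\in\mathcal G}\ \sum_xg_{z,Q}(x)\log\frac{\sum_{x'}g_{z,Q}(x')}{g_{z,Q}(x)} . \tag{8}
$$
*Both maxima are attained at the same pair $(z^*,Q^*)$ and at no other pair. The infimum in (7) is attained uniquely by the Shannon lengths for the pmf*
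$$
P^*(x)=\frac{g_{z^*,Q^*}(x)}{\sum_{x'}g_{z^*,Q^*}(x')} . \tag{9}
$$

The proof is in Section VI-B. We write an infimum in (8) because the inner problem has no minimizer for some pairs. It is attained at $(z^*,Q^*)$.

*Remark 2.* Symbols of probability zero cause no difficulty. For $Q\ll P$ they have weight zero and contribute to none of the costs. Allowing them infinite length, we apply the theorem on the support of $P$. The optimal lengths there exhaust Kraft's inequality, so every other symbol must receive length $\infty=-\log P^*(x)$. If the support is a single point, there is nothing to encode, and all the values in (8) are zero.

Uniqueness of the maximizer immediately gives the dimension reduction of [1, Lemma IV.2].

**Corollary IV.3.** *If $P(x)=P(y)$, then $Q^*(x)=Q^*(y)$ and $P^*(x)=P^*(y)$.*

*Proof.* Interchanging $x$ and $y$ maps a maximizer of (8) to a maximizer. ∎

Lemma IV.1 also controls the return to integer lengths, for which [1] gives a loss of at most $2.5$. Let $\bar A^*$ be the least average age of a prefix-free code.

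**Corollary IV.4.** *A Shannon code $e$ for $P^*$ satisfies $\bar A(e)<\bar A^*+\frac32$.*

*Proof.* Let $\ell^*=-\log P^*$, and write the lengths of $e$ as $\bar\ell=\ell^*+\delta$ with $0\le\delta<1$. Theorem II.1 gives $\bar A^*\ge F(\ell^*)-\frac12$, so it suffices to show that $F(\bar\ell)<F(\ell^*)+\frac32$. This is clear if $\delta=0$. Otherwise, with $g=\nabla F(\bar\ell)$, Lemma IV.1 gives
$$
F(\bar\ell)=\langle g,\ell^*\rangle+\langle g,\delta\rangle\le F(\ell^*)+F(\delta).
$$
Finally, $F(\delta)<1+\frac12$ because $\delta^2\le\delta<1$. ∎

**Example IV.5.** The constant $\frac32$ cannot be lowered for these codes. Let $P$ be uniform on $2^k+1$ symbols. Then $P^*=P$ by Corollary IV.3, so a Shannon code for $P^*$ has $F=\frac32(k+1)$. A code with $2^k-1$ words of length $k$ and two of length $k+1$ has $F=\frac32k+o(1)$ as $k\to\infty$.

## V. Extension to minimum queuing delay

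Suppose now that symbols arrive as a Poisson process of rate $1/L_{\rm th}$ and that all of them are sent, in order of arrival. For lengths in
$$
\Lambda'=\{\ell\in\Lambda:\ \mathbb E[L]<L_{\rm th}\},
$$
the average delay is given by [11]
$$
D(\ell)=\mathbb E[L]+\frac{\mathbb E[L^2]}{2(L_{\rm th}-\mathbb E[L])}.
$$
The corresponding weights and affine costs in [1] are
$$
\tilde g_{z,Q}(x)=\Big(1+\frac{z^2}2\Big)P(x)+z\sqrt{Q(x)P(x)},\qquad
D_{z,Q}(\ell)=\langle\tilde g_{z,Q},\ell\rangle-\frac{z^2}2L_{\rm th}.
$$
The analogue of Theorem IV.2 is proved in [1, Section VI-B] under the hypothesis $H(P)+\log(1+1/\sqrt2)<L_{\rm th}$. Our argument needs only $H(P)<L_{\rm th}$, which is exactly the condition for $\Lambda'$ to be nonempty.

**Theorem V.1.** *If $H(P)<L_{\rm th}$, then $D=\max_{z,Q}D_{z,Q}$ on $\Lambda'$, and*
$$
\min_{\ell\in\Lambda'}D(\ell)=\max_{z,Q}\ \inf_{\ell\in\Lambda'}D_{z,Q}(\ell)
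=\max_{z,Q}\Big(h(\tilde g_{z,Q})-\frac{z^2}2L_{\rm th}\Big). \tag{10}
$$
*Both maxima in (10) have the same unique maximizer $(z^*,Q^*)$. The unique minimizer of $D$ is given by the Shannon lengths for the pmf proportional to $\tilde g_{z^*,Q^*}$.*

## VI. Proofs

### A. Proof of Theorem II.1

We specialize the renewal argument of [1]. Let $L_k\ge1$ be the length of the $k$th transmitted codeword. Each transmission starts at a time determined by strictly earlier symbols, so the $L_k$ are iid copies of $L$.

During the $L_{k+1}$ slots beginning with the $k$th reception, the age takes the values $L_k,L_k+1,\ldots,L_k+L_{k+1}-1$. These sum to
$$
R_k=L_kL_{k+1}+\tfrac12L_{k+1}(L_{k+1}-1).
$$
The odd-indexed $R_k$ are iid, and so are the even-indexed ones. By the strong law of large numbers, almost surely
$$
\frac{\sum_{k=1}^nR_k}{\sum_{k=1}^nL_{k+1}}\ \longrightarrow\
\frac{\mathbb E[L]^2+\frac12\big(\mathbb E[L^2]-\mathbb E[L]\big)}{\mathbb E[L]}=F(\ell)-\frac12 .
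$$
The lengths are bounded, so the initial slots and an incomplete final block do not affect the limit. ∎

### B. Proof of Theorem IV.2

We fix a minimizer of $F$, use it to bound the value of every pair, and then check that the pair (5) attains the bound.

*Step 1: A minimizer exists.* The function $F$ is continuous on the nonempty closed set $\Lambda$. Its sublevel sets are bounded, since $0\le P(x)\ell(x)\le F(\ell)$ for every $x$. Hence it has a minimizer. Let $\ell^*$ be any minimizer, and define $(z^*,Q^*)=(z_{\ell^*},Q_{\ell^*})$.

*Step 2: Every other pair falls short.* For any pair, (2) and Lemma IV.1 give
$$
h(g_{z,Q})\ \le\ \inf_{\ell\in\Lambda}\langle g_{z,Q},\ell\rangle\ \le\ \langle g_{z,Q},\ell^*\rangle\ \le\ F(\ell^*)=\Delta^*(P), \tag{$*$}
$$
where the leftmost term is included only when $(z,Q)\in\mathcal G$. By Lemma IV.1, the last inequality is strict unless $(z,Q)=(z^*,Q^*)$.

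*Step 3: The pair $(z^*,Q^*)$ attains the bound.* Put $g^*=g_{z^*,Q^*}$. By Lemma IV.1, $g^*=\nabla F(\ell^*)$ and $\langle g^*,\ell^*\rangle=F(\ell^*)>0$. Since $\ell^*\ge0$, some entry of $g^*$ is positive. Lemma III.1 therefore gives
$$
g^*(x)=\sigma(g^*)\,2^{-\ell^*(x)}>0\qquad\text{for all }x. \tag{11}
$$
Thus $(z^*,Q^*)\in\mathcal G$, and substituting (11) in (1) yields
$$
h(g^*)=\langle g^*,\ell^*\rangle=\Delta^*(P).
$$
So equality holds throughout $(*)$ for this pair. Together with Step 2, this proves (8) and shows that $(z^*,Q^*)$ is the only maximizer of either problem.

Finally, (11) says that $\ell^*=-\log P^*$. The pmf $P^*$ is determined by the unique maximizer of (8), whereas $\ell^*$ was an arbitrary minimizer of $F$. Hence the minimizer is unique. ∎

### C. Proof of Theorem V.1

For $\ell\in\Lambda'$, put $s=L_{\rm th}-\mathbb E[L]>0$. Expanding the square gives
$$
D(\ell)-D_{z,Q}(\ell)=\frac1{2s}\sum_x\Big(zs\sqrt{Q(x)}-\ell(x)\sqrt{P(x)}\Big)^2 . \tag{12}
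$$
This vanishes exactly when $z=\sqrt{\mathbb E[L^2]}/s$ and $Q=Q_\ell$, which proves that $D=\max_{z,Q}D_{z,Q}$. For that pair,
$$
\tilde g_{z,Q}(x)=P(x)\Big(1+\frac{\mathbb E[L^2]}{2s^2}+\frac{\ell(x)}s\Big)=\frac{\partial D}{\partial\ell(x)}>0 .
$$

The Shannon lengths for $P$ belong to $\Lambda'$. Let $c$ be their cost. Any $\ell\in\Lambda'$ with $D(\ell)\le c$ satisfies $s\ge\mathbb E[L^2]/(2c)\ge H(P)^2/(2c)$. It therefore suffices to minimize $D$ over the compact set
$$
\big\{\ell\in\Lambda:\ \mathbb E[L]\le L_{\rm th}-H(P)^2/(2c)\big\},
$$
on which $D$ is continuous. Thus a minimizer over $\Lambda'$ exists. Let $\ell^*$ be any minimizer, and let $(z^*,Q^*)$ be the pair for which (12) vanishes at $\ell^*$.

Since $\Lambda'$ is open in $\Lambda$, Lemma III.1 applies and gives $\tilde g_{z^*,Q^*}=\sigma(\tilde g_{z^*,Q^*})\,2^{-\ell^*}$. By (2) and (12), every pair satisfies
$$
h(\tilde g_{z,Q})-\frac{z^2}2L_{\rm th}\ \le\ \inf_{\ell\in\Lambda'}D_{z,Q}(\ell)\ \le\ D_{z,Q}(\ell^*)\ \le\ D(\ell^*).
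$$
At $(z^*,Q^*)$ equality holds throughout, because $h(\tilde g_{z^*,Q^*})=\langle\tilde g_{z^*,Q^*},\ell^*\rangle$. For every other pair the last inequality is strict. This proves (10) and the uniqueness of its maximizer. That maximizer determines $\ell^*$ as the Shannon lengths for the normalized $\tilde g_{z^*,Q^*}$, so $\ell^*$ is unique as well. ∎
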